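\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\def\Ai{\mathrm{Ai}}
\def\Bi{\mathrm{Bi}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\title{Sieved Pollaczek polynomials with a mixed weight: Asymptotics via a differential equation in a parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, Lin, Xu and Zhao used the Riemann-Hilbert method to obtain uniform asymptotics, in the whole complex plane, for a class of sieved Pollaczek polynomials whose measure has an absolutely continuous part and infinitely many atoms. We give a scalar proof of their theorem, with all its correction terms and error orders. The polynomial is a value of a solution of a second order differential equation. This equation is treated by the Liouville-Green approximation along straight lines, and the Airy-type formulas then follow from the maximum principle.

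\vspace{.4cm}
\textbf{Keywords:} Uniform asymptotics; sieved Pollaczek polynomials; Liouville-Green approximation; Airy function.

\textbf{Mathematics Subject Classification 2020:} 41A60, 33C45, 34E20
\end{abstract}

\section{Introduction}

Uniform asymptotics of orthogonal polynomials are most easily found from a differential equation. When there is none in the variable of the polynomial, one usually turns to integrals, to the recurrence relation, or to the Riemann-Hilbert method of Deift and Zhou. Wu, Lin, Xu and Zhao \cite{WLXZ} extended the last method to a measure with both an absolutely continuous and a discrete component.

Their example is the class of sieved Pollaczek polynomials given by $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{rec}
p_{n+1}(z)+p_{n-1}(z)+\frac{2b}{n+1}\,p_n(z)=2z\,p_n(z),\qquad n\ge0,
\end{equation}
where $b>0$. The measure has a density on $[-1,1]$ and atoms at the nodes $x_k=\sqrt{1+b^2/k^2}$, $k\ge 1$; see Charris and Ismail \cite{CI}. Theorem 1 of \cite{WLXZ} describes $p_n$ in six regions that cover the upper half-plane.

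Earlier, Wang and Zhao \cite{WZ} had treated these polynomials on real intervals by integral methods. The classical Pollaczek polynomials were studied by Bo and Wong \cite{BW} with integrals, and by Zhou and Zhao \cite{ZZ} with the Riemann-Hilbert method. For the associated Pollaczek polynomials, Luo and Wong \cite{LW} work away from $\pm1$, and Huang and Wong \cite{HW} use the recurrence at real points $1+t/n$. We know of no proof of the whole theorem other than that of \cite{WLXZ}.

The purpose of this paper is to give a simpler proof. With $z=\cosh w$, the polynomial depends on $z$ through $w$ and through $\gamma=b/\sinh w$. If $\gamma$ is frozen and $w$ is replaced by a free variable $s$, one arrives at
\begin{equation}\label{ode}
y''(s)=Q(s)y(s),\qquad Q(s)=N^2+\gamma^2-2N\gamma\coth s,\qquad N=n+1 .
\end{equation}
This is a well-known form of the hypergeometric equation, with the Eckart or Hulth\'en potential. An exact connection formula expresses $p_n$ through solutions that decay at infinity. The nodes appear only as the zeros of the connection coefficient $1-e^{-2\pi i\gamma}$. Each decaying solution is asymptotic to a single exponential along an explicit path. The proof uses neither the measure nor a matrix problem, and it needs no turning point theory.

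Several ideas are borrowed. Dunster \cite{D} obtained uniform asymptotics of the Charlier polynomials from a differential equation in their parameter. Lemma \ref{LG} is the standard Liouville-Green argument; cf.\ Olver \cite[Chs.~6, 10]{O}. The recovery of Airy coefficients from their values on a circle follows Boyd \cite{B} and Dunster, Gil and Segura \cite{DGS}, although here the circle lies in the plane of the parameter $z$. The statement of the theorem and the functions in it are those of \cite{WLXZ}, but no result of that paper is used.

Section \ref{results} contains the statement. The equation \eqref{ode} and the connection formula are derived in Section \ref{equation}. In Section \ref{phase} we introduce an elementary phase function and compare it with the $\phi$-functions in the statement. The Liouville-Green analysis occupies Section \ref{analysis}. The theorem is proved in Section \ref{proof}, and Section \ref{checks} gives two checks against known results.

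\section{Main results: Approximations in the upper half-plane}\label{results}

We take $\Im z>0$; on the real axis all formulas are understood as limits from above. Logarithms and powers are principal unless stated otherwise. Write $z=\cosh w$ with $\Re w>0$ and $0<\Im w<\pi$, and put
$$
\gamma=\frac b{\sinh w},\qquad V=\gamma w,\qquad \vartheta=1-e^{-2\pi i\gamma}.
$$
Thus $\Im\gamma<0$ and $e^V=(z+\sqrt{z^2-1})^{b/\sqrt{z^2-1}}$, where $\sqrt{z^2-1}=\sinh w$. The function $V$ is analytic off $(-\infty,-1]$ and real on $(-1,\infty)$. Let $\ell$ be Binet's function, and define $\eta$ and $\kappa$ by
$$
\Gamma(1+\gamma)=\sqrt{2\pi}\,\gamma^{\gamma+1/2}e^{-\gamma+\ell(\gamma)},\qquad
\eta(\gamma)=\ell(\gamma)-\frac1{12\gamma},\qquad \kappa=\frac w2+\ell(\gamma).
$$
By Stirling's series, $\eta=O(\gamma^{-3})$ and $\eta'=O(\gamma^{-4})$ as $\gamma\to\infty$ in closed subsectors of $|\arg\gamma|<\pi$. The reflection formula reads
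\begin{equation}\label{refl}
\ln\vartheta=-\ell(\gamma)-\ell(-\gamma).
\end{equation}

For $-1<\alpha<1<\beta$ let $R(z)=\sqrt{z-\alpha}\sqrt{z-\beta}$, and let $\mu$ be the signed measure with density
$$
\frac{V'}{\pi|R|}\ \text{ on }(\alpha,1),\qquad \frac{V'-\kappa'}{\pi|R|}\ \text{ on }(1,\beta),\qquad -\frac{\gamma'}{R}\ \text{ on }(\beta,\infty),
$$
the derivatives being with respect to $z$. The Mhaskar-Rakhmanov-Saff (MRS) numbers $\alpha,\beta$ are a solution of
\begin{equation}\label{mrs}
\int d\mu=0,\qquad\int x\,d\mu(x)=n
\end{equation}
such that
\begin{equation}\label{mrs2}
\alpha=-1+b/n+O(n^{-2}),\qquad\beta=1+b/n+O(n^{-2}).
\end{equation}
Their existence is proved in Lemma \ref{MRS}. With $\mathcal C(z)=R(z)\int\frac{d\mu(x)}{x-z}$, the $\phi$-functions are
\begin{gather*}
n\phi_\alpha(z)=\int_\alpha^z(\mathcal C+V'),\qquad
n\phi_\beta(z)=\int_\beta^z(\mathcal C+V'-\kappa'+\pi i\gamma'),\\
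\ln\phi_0=\pi i-w+\ell(-\gamma)-\ell(\gamma),
\end{gather*}
and the Szeg\H o function $D$ is given by
$$
\ln D(z)=\frac{R(z)}{2\pi i}\int_{-1}^\alpha\frac{\ln\phi_0(x)}{R(x)}\,\frac{dx}{x-z}.
$$
These are the definitions of \cite{WLXZ} in shorter notation. The function $r(x)$ there is $e^{-2V}/\pi$ on $(-1,1)$ and $e^{2\kappa-2V}/\pi$ on $(1,\beta)$, and the function $G$ there is $\mathcal C/(n\pi i)$. We also need
\begin{gather*}
\varrho=\Big(\frac{z-\beta}{z-\alpha}\Big)^{1/4},\qquad\tau_\alpha=\frac{z-\alpha}{\alpha+1},\qquad\tau_\beta=\frac{z-\beta}{\beta-1},\\
\xi_0(\tau)=\sqrt{\frac b2}\int_0^1\frac{t\,dt}{(1+\tau t)\sqrt{1-t}}=\sqrt{\frac b2}\sum_{k\ge0}B(k+2,\tfrac12)(-\tau)^k,\\
f_s(\tau)=\frac1{12b\tau}+\frac5{48b\tau^2},\qquad f_r(\tau)=\frac{5\sqrt{2/b}}{72\tau^2\xi_0(\tau)}-f_s(\tau),\\
L_\pm=\varrho^{-1}\big(1-f_s(\tau_\alpha)\big)\pm\varrho\big(1+f_s(\tau_\beta)\big).
\end{gather*}
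The integral shows that $\Re\xi_0>0$ for $\Re\tau>-1$, and the first two terms of the series then show that $f_r$ is analytic for $|\tau|<1$. Finally,
$$
\lambda_\alpha=n^{1/3}\big(\tfrac32\phi_\alpha\big)^{2/3},\qquad\lambda_\beta=n^{1/3}\big(-\tfrac32\phi_\beta\big)^{2/3},
$$
with the branches that are positive to the left of $\alpha$ and to the right of $\beta$, respectively.

Fix $r\in(0,1)$, $\delta>0$ and $M>x_1$. Let $\Pi_r$ be the part of the upper half-plane where $|\tau_\alpha|\ge r$ and $|\tau_\beta|\ge r$, and put
\begin{align*}
A_r&=\{z\in\Pi_r:\ \Re z\ge M\ \text{ or }\ \Im z\ge\delta\min(\Re z-\alpha,\,n^{-1/2})\},\\
B_r&=\{z\in\Pi_r:\ \alpha\le\Re z\le1\},\\
C_r&=\{z\in\Pi_r:\ 1\le\Re z\le\beta,\ \Im z\le\delta n^{-1/2}\},\\
E_r&=\{z\in\Pi_r:\ \beta\le\Re z\le M,\ \Im z\le\delta n^{-1/2}\}.
\end{align*}
In \cite{WLXZ}, $B_r$ is a lens over $(\alpha,1)$, and $A_r$ is the exterior of this lens and of the two rectangles. Since $\delta$ is arbitrary, those regions are covered.

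\begin{thm}[{\cite[Theorem 1]{WLXZ}}]\label{main}
As $n\to\infty$, the following hold uniformly.
\begin{enumerate}[(i)]
\item For $z\in A_r$,
$$p_n(z)=\frac{e^V}{2\sqrt{b\pi}}\,e^{-n\phi_\beta}D\,\sin(\pi\gamma)\,L_+\big(1+O(n^{-1})\big).$$
\item For $z\in B_r$, with $\Theta_B=in\phi_\alpha+\frac i2\ln\phi_0-i\ln D+\frac\pi4$,
\begin{align*}
p_n(z)=\frac{(-1)^ne^V\vartheta^{1/2}}{2\sqrt{b\pi}}\Big[&\big(1+f_s(\tau_\beta)+O(n^{-1/2})\big)\varrho e^{-\pi i/4}\cos\Theta_B\\
&+\big(1-f_s(\tau_\alpha)+O(n^{-1/2})\big)\varrho^{-1}e^{\pi i/4}\sin\Theta_B\Big].
\end{align*}
\item For $z\in C_r$, with $\Theta_C=in\phi_\beta+\pi\gamma-\frac\pi4+O(n^{-1})$,
\begin{align*}
p_n(z)=\frac{e^b}{2\sqrt{b\pi}}\Big[&\big(1+f_s(\tau_\beta)+O(n^{-1/2})\big)\varrho e^{-\pi i/4}\cos\Theta_C\\
&+\big(1+O(n^{-1/2})\big)\varrho^{-1}e^{\pi i/4}\sin\Theta_C\Big].
\end{align*}
\item For $|\tau_\beta|<r$, with $X=n^{1/3}\lambda_\beta$,
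$$
p_n(z)=\frac{e^b}{2\sqrt b}\Big\{X^{1/4}\varrho^{-1}A_1\big[1+O(n^{-1/2})\big]+X^{-1/4}\varrho A_2\big[1-f_r(\tau_\beta)+O(n^{-1/2})\big]\Big\},
$$
where $A_1=\sin(\pi\gamma)\Bi(X)-\cos(\pi\gamma)\Ai(X)$ and $A_2=\sin(\pi\gamma)\Bi'(X)-\cos(\pi\gamma)\Ai'(X)$.
\item For $z\in E_r$,
$$
p_n(z)=\frac{e^V}{2\sqrt{b\pi}}\Big\{L_+\sin(\pi\gamma)e^{-n\phi_\beta}\big(1+O(n^{-1})\big)+O\big(n^{1/4}e^{\Re(n\phi_\beta-\pi i\gamma)}\big)\Big\}.
$$
\item For $|\tau_\alpha|<r$, with $X=n^{1/3}\lambda_\alpha$,
\begin{align*}
p_n(z)=\frac{(-1)^n}{2\sqrt b}e^{-b+\frac{b\pi}{\sqrt{2(z+1)}}}\Big\{&X^{1/4}\varrho\,\Ai(X)\big[1+O(n^{-1/2})\big]\\
&-X^{-1/4}\varrho^{-1}\Ai'(X)\big[2-\tfrac1{6b}+f_r(\tau_\alpha)+O(n^{-1/2})\big]\Big\}.
\end{align*}
\end{enumerate}
\end{thm}

In \cite{WLXZ} the relative errors in (i) and (v) are $O(n^{-1/2})$. That paper also describes $\ln D$ by \eqref{D} below, with $\sqrt2/2$ in place of $1/2$ and with error $O(n^{-1/2})$. This description follows from \eqref{D}, whose main term is itself $O(n^{-1/2})$.

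From now on $n$ is large, $c$ and $C$ denote positive constants independent of $n$ and $z$, and $f\simeq g$ means $f=g\,(1+O(1/n))$.

\section{A differential equation for the polynomials}\label{equation}

Regard $\gamma$ as a parameter. Let $Y(s)$ be $-2\pi iN$ times the coefficient of $t^N$ in
$$
J=e^{-\gamma s}\Big(\frac{1-te^s}{1-te^{-s}}\Big)^\gamma .
$$
By \eqref{rec}, the series $J_0=(1-2zt+t^2)\sum p_kt^k$ satisfies $J_0'=-2b\sum p_kt^k=-2bJ_0/(1-2zt+t^2)$. Hence $J_0=e^VJ|_{s=w}$, and
\begin{equation}\label{Yp}
Y(w)=4\pi ib\,e^{-V}p_n(z).
\end{equation}
With $t=e^{-u}$ we have $J=(\sinh\frac{u-s}2/\sinh\frac{u+s}2)^\gamma$. Put $k_1=\coth\frac{u-s}2$ and $k_2=\coth\frac{u+s}2$. Then
$$
J_u=\tfrac\gamma2(k_1-k_2)J,\qquad J_{ss}-J_{uu}=\gamma^2k_1k_2J,\qquad k_1k_2=1+(k_1-k_2)\coth s .
$$
So $J_{ss}=J_{uu}+\gamma^2J+2\gamma\coth s\,J_u$, and $Y$ solves \eqref{ode}. Write $a_\pm=N\pm\gamma$. From the definition,
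\begin{gather*}
Y(0)=0,\qquad Y'(0)=4\pi iN\gamma,\qquad Y(s+\pi i)=(-1)^Ne^{-\pi i\gamma}Y(s),\\
Y(s)\sim-2\pi iN\,\frac{(\pm\gamma)_N}{N!}\,e^{\mp a_\pm s}\quad\text{as }\Re s\to\mp\infty .
\end{gather*}

Let $|\gamma|<N$. Frobenius series in $e^{\pm2s}$ give solutions $F$ in $\Re s<0$ and $F_0$ in $\Re s>0$ with
\begin{equation}\label{jost}
F\sim\frac{N!\,e^{a_+s}}{(1+\gamma)_N}\quad(\Re s\to-\infty),\qquad F_0\sim\frac{N!\,e^{-a_-s}}{(1-\gamma)_N}\quad(\Re s\to+\infty).
\end{equation}
They are analytic in $\gamma$ away from the zeros of the denominators, real for real $s$ and $\gamma$, and exchanged by $(s,\gamma)\mapsto(-s,-\gamma)$. Let $F_\pm$ be the continuation of $F$ to $\Re s>0$ across the segment from $0$ to $\pm\pi i$. We continue $F_0$ across the segment from $0$ to $\pi i$. Write $W(f,g)=fg'-f'g$.

\begin{lem}\label{connection}
For $|\gamma|<N$ and $\Im\gamma<0$,
\begin{equation}\label{conn}
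Y=F_+-F_-=\vartheta\,(F_+-F_0),\qquad W(F_-,F_+)=W(F_0,Y)=4\pi iN\gamma .
\end{equation}
\end{lem}

\begin{proof}
Evaluation at infinity gives $W(F,Y)=W(F_0,Y)=4\pi iN\gamma$. The point $s=0$ is regular singular with exponents $0$ and $1$, so evaluation there gives $F(0)=F_0(0)=1$, and
$$F=1-2N\gamma s\ln(-s)+\mathrm{const}\cdot s+O(s^2\ln s).$$
Thus $F_+-F_-\sim4\pi iN\gamma s$, that is, $F_+-F_-=Y$. Also $F_\pm-F_0=c_\pm Y$ with $c_+-c_-=1$. For $\Re s>0$, the shift $s\mapsto s+\pi i$ turns $F_+-F_0$ into $(-1)^Ne^{\pi i\gamma}(F_--F_0)$. Comparing with its effect on $Y$, we get $c_-=e^{-2\pi i\gamma}c_+$, so $c_+=1/\vartheta$.
\end{proof}

\section{The phase function and the MRS numbers}\label{phase}

\subsection{An elementary phase function}

Put $z_\pm=\pm1+b/N$ and $\tau_\pm=N(z-z_\pm)/b$. Write $z-b/N=\cosh v$ with $\Re v>0$ and $0<\Im v<\pi$. Integration of $|z^2-1|^{-1/2}$ over a segment of length $b/N$ shows that $v-w$ and $\sinh v-\sinh w$ are $O(N^{-1/2})$. Define
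\begin{equation}\label{Psi}
\Psi=Nv+\gamma\ln E,\qquad E=\frac{\sinh\frac{v-w}2}{\sinh\frac{v+w}2}=\frac b{2N}\Big(-i\sinh\frac{v+w}2\Big)^{-2}.
\end{equation}
The last bracket has positive real part, so $\Psi$ is analytic. The analysis of Section \ref{analysis} will produce the functions
\begin{equation}\label{Lambda}
\begin{gathered}
H=\sqrt{\frac{2\pi b}{\sinh v}},\qquad\Lambda=\Psi+T+\eta(\gamma),\\
T=\sinh v\,\Big(\frac1{12b}+\frac{f_s(\tau_+)+f_s(\tau_-)}2-\frac1{48b\tau_+\tau_-}\Big).
\end{gathered}
\end{equation}

\begin{lem}\label{PsiLemma}
The following hold for all large real $N$.
\begin{enumerate}[(a)]
\item $\Im(\Psi+V)=\pi N$ on $(-\infty,z_-)$, $\Re\Psi=0$ on $(z_-,z_+)$, and $\Im\Psi=\pi\gamma$ on $(z_+,\infty)$.
\item $\Psi$ extends analytically to $|z-1|\le b/(4N)$ and is $O(\sqrt N)$ there. The sum $\Psi+V$ extends analytically to $|z+1|\le b/(4N)$.
\item For $\tau_+$, respectively $\tau_-$, in a compact subset of $\Re\tau>-1$,
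\begin{align*}
\Psi-\pi i\gamma&=\sqrt N\,\tau_+^{3/2}\big(\xi_0(\tau_+)+O(1/N)\big),\\
\Psi-\pi iN&=-i\sqrt N\,\tau_-^{3/2}\big(\xi_0(\tau_-)+O(1/N)\big),
\end{align*}
and the last factors are analytic at $\tau_\pm=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The points $-1,z_-,1,z_+$ cut the real axis into five intervals. On these, from left to right, \eqref{Psi} gives $\arg E=-\pi$, $|E|=1$, $E>0$, $|E|=1$ and $\arg E=\pi$. This proves (a).

In both discs of (b), $v$ is analytic in $z$. In the first, $\gamma$ and $\ln E$ are odd in $w$ for fixed $v$, and $\ln E=O(w/v)$. In the second, $\gamma$ and $\ln E+w$ are odd in $w-\pi i$. This proves (b).

For (c), replace $v$ by $u$ in $Nv+\gamma\ln E$, using the first expression for $E$. The $u$-derivative is $N(\cosh u-\cosh v)/(\cosh u-z)$. For $z$ near $z_+$ integrate it from $0$ to $v$, and for $z$ near $z_-$ from $\pi i$ to $v$. The substitution $\cosh u=\pm1+(1-t)b\tau_\pm/N$ shows that the left sides in (c) equal
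$$
\sqrt{bN}\,\tau_\pm^{3/2}\int_0^1\frac{t\,dt}{(1+\tau_\pm t)\sqrt{1-t}\,\sqrt{\pm2+(1-t)b\tau_\pm/N}} .
$$
By analytic continuation this holds for all $\Im z>0$.
\end{proof}

\subsection{The MRS numbers}

The rest of this section serves only to pass to the notation of Theorem \ref{main}. We use the classical properties of Cauchy integrals \cite[Chs.~2, 4]{M}. Where the density is H\"older continuous, the integral is continuous up to the axis, obeys the Plemelj formula, and is bounded in terms of the H\"older norm. An inverse square root singularity of the density produces at most the same singularity of the integral.

Let $h$ be bounded and analytic in the upper half-plane, and continuous up to the axis except at finitely many points. Schwarz's formula for $h/R$ is
\begin{equation}\label{schwarz}
h(z)=\frac{R(z)}\pi\int_{\mathbb R}\Im\frac{h(x)}{R(x)}\,\frac{dx}{x-z}.
\end{equation}

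\begin{lem}\label{MRS}
The system \eqref{mrs} has a solution with $1+\alpha$ and $\beta-1$ in $[b/(2n),2b/n]$. Every such solution satisfies \eqref{mrs2}.
\end{lem}

\begin{proof}
Put $m_1=b/(1+\alpha)$ and $m_2=b/(\beta-1)$, so that $(m_1,m_2)\in[n/2,2n]^2$. The system says that $I_1=\int(x-\beta)\,d\mu$ and $I_2=\int(x-\alpha)\,d\mu$ both equal $n$. Let $\mu^0$ and $I_j^0$ be obtained by dropping $\kappa'$. We have $\kappa'=O((x-1)^{-1/2})$ and $\gamma'=O((x-1)^{-3/2})$ near $1$, and $V'=O((x+1)^{-3/2})$ near $-1$. Hence $I_j=I_j^0+O(1)$ and $\int|d\mu^0|=O(n)$.

Suppose first that $m_1=m_2=m$, and take $N=m$ in Lemma \ref{PsiLemma}. Then $h=-(\Psi+V)'$ is bounded, and \eqref{schwarz} becomes $h=R\int d\mu^0(x)/(x-z)$. Since $h\sim-m/z$ at infinity, $I_1^0=I_2^0=m$.

In general, differentiation gives $\partial_\beta I_1^0=\partial_\alpha I_2^0=-\frac12\int d\mu^0=O(n)$. The diagonal $m_1=m_2$ is reached by moving either endpoint by $O(1/n)$, so $I_j=m_j+O(1)$. Thus every solution has $m_j=n+O(1)$. Moreover, the continuous map $(m_j)\mapsto(n+m_j-I_j)$ sends the square into itself, and Brouwer's theorem gives a solution.
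\end{proof}

\subsection{Comparison with the $\phi$-functions}

By the Plemelj formula, $\phi_\alpha$ is real on $(-1,\alpha)$ and imaginary on $(\alpha,1)$, while $\phi_\beta$ is imaginary on $(1,\beta)$ and real on $(\beta,\infty)$. The function $\mathcal C$ is bounded at $\alpha$ and $\beta$, and is $O(|z-1|^{-1/2})$ at $1$. By \eqref{mrs}, $\mathcal C=-n/z+O(z^{-2}\ln z)$ at infinity. So $V-n\phi_\alpha$ is continuous in the closed half-plane, real on $(-\infty,\alpha]$, and equal to $n\ln z+\mathrm{const}+o(1)$ at infinity. In particular $\Im n\phi_\alpha(x)\to\pi n$ as $x\to+\infty$. It follows that
\begin{equation}\label{Omega}
\Omega:=-n\phi_\beta+\pi i\gamma+\ln D=-n\phi_\alpha+\pi in+\kappa+\ln D .
\end{equation}
Indeed, the two expressions have the same derivative, the same real part as $x\to1^+$, and the same imaginary part as $x\to+\infty$.

In $\Pi_r$, \eqref{mrs2} gives
\begin{equation}\label{basic}
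\tau_-\simeq\tau_\alpha,\quad\tau_+\simeq\tau_\beta,\quad\sinh v\simeq R,\quad\tanh\tfrac v2\simeq\varrho^2,\quad\varrho^{\pm2}=O(\sqrt n).
\end{equation}

\begin{lem}\label{compare}
Uniformly in $\Pi_r$,
\begin{align}
\ln D&=\tfrac12\big(1-\tfrac1{6b}\big)\sqrt{z-\beta}\,\big(\sqrt{z+1}-\sqrt{z-\alpha}\big)+O(n^{-3/2}),\label{D}\\
\Omega&=S+\eta(\gamma)+O(n^{-3/2}),\qquad S=\Psi-\frac v2+\frac{\sinh v}{12b},\label{OS}\\
He^{\pm\Lambda}&=\sqrt{\pi b}\,\Big\{L_\pm+O(n^{-1})\big(|\varrho|+|\varrho|^{-1}\big)\Big\}e^{\pm\Omega}.\label{dict}
\end{align}
\end{lem}

\begin{proof}
Two kinds of density $\Im(h/R)$ contribute only $O(n^{-3/2})$ to \eqref{schwarz}:
\begin{enumerate}[(I)]
\item a density $O(n^{-1})/|R|$ supported within $O(n^{-2})$ of $\alpha$ or $\beta$;
\item a density $e/|R|$ on $(1,\beta)$ or $(-1,\alpha)$, where $e(\pm1)=0$ and $e'=O(n^{-1}|x\mp1|^{-1/2})$.
\end{enumerate}
The first has mass $O(n^{-2})$. In the variable $\tau=\tau_\beta$ or $\tau_\alpha$, the second is $n^{-1}|\tau|^{-1/2}$ times a function on $[-1,0]$ of bounded H\"older-$\frac12$ norm that vanishes at $-1$. Its Cauchy integral is therefore $O(n^{-1}/|\tau|)$ for $|\tau|\ge r$. In both cases the contribution is $O(n^{-2}|\varrho|^{\pm2})=O(n^{-3/2})$.

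Let $h$ be $\ln D$ minus the main term of \eqref{D}. Then $h/R$ is real on the axis outside $(-1,\alpha)$. On that interval $\Im\ln D=\frac1{2i}\ln\phi_0$, and
$$
-i\ln\phi_0=\arcsin\sqrt{1-x^2}-\frac{\sqrt{1-x^2}}{6b}-2\Im\eta(\gamma).
$$
So the density is of type (II), which proves \eqref{D}.

Next let $h=\Omega-S-\eta(\gamma)$, $S_+=S-\pi i\gamma$ and $S_-=S-\pi i(n+\frac12)$. By \eqref{Omega},
\begin{align*}
h&=(V-n\phi_\alpha)-(V+\Psi)+\pi in+\ln D+\frac{v+w}2+\frac{\sinh w-\sinh v}{12b}\\
&=\big[-n\phi_\alpha+\ln D-\tfrac12\ln\phi_0\big]+\tfrac12\big(\eta(-\gamma)-\eta(\gamma)\big)-S_-\\
&=\big[-n\phi_\beta+\ln D\big]-\eta(\gamma)-S_+ .
\end{align*}
The first line and Lemma \ref{PsiLemma} show that $h$ is bounded, since the logarithms at infinity cancel, and that $h$ is real on $(-\infty,-1)$. Use the second line on $(-1,1)$ and the third on $(1,\infty)$. After division by $R$, the square brackets are real, and the $\eta$-terms give densities of type (II). By Lemma \ref{PsiLemma}(a), $S_\pm/R$ is real except between $z_+$ and $\beta$, or between $z_-$ and $\alpha$. There $\tau_\pm=O(1/n)$, so $S_\pm=O(1/n)$ by Lemma \ref{PsiLemma}(c). These densities are of type (I), which proves \eqref{OS}.

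Write $f_\alpha=f_s(\tau_\alpha)$ and $f_\beta=f_s(\tau_\beta)$. Then $Rf_\alpha=O(|\varrho|^2/n)$ and $Rf_\beta=O(|\varrho|^{-2}/n)$, so both are $O(n^{-1/2})$. From \eqref{Lambda}, \eqref{basic} and \eqref{OS},
$$
He^{\pm\Lambda}\simeq\sqrt{\pi b}\,\Big(\tanh^{-1/2}\tfrac v2\pm\tanh^{1/2}\tfrac v2\Big)\Big(1\pm\tfrac12R(f_\alpha+f_\beta)\Big)e^{\pm\Omega}.
$$
Up to the error allowed in \eqref{dict}, the first bracket is $\varrho^{-1}\pm\varrho$, and the terms $\varrho^{-1}Rf_\alpha$ and $\varrho Rf_\beta$ may be dropped. The remaining terms are
$$
\tfrac12\varrho^{-1}Rf_\beta=\tfrac12(z-\alpha)\varrho f_\beta=\varrho\big(f_\beta+O(1/n)\big),\qquad
\tfrac12\varrho Rf_\alpha=-\varrho^{-1}\big(f_\alpha+O(1/n)\big).
$$
This proves \eqref{dict}.
\end{proof}

We record three consequences. The main term of \eqref{D} is $O(|\varrho|^2/n)$, so $D\simeq1$ in $\Pi_r\cap\{\Re z\ge0\}$. The last display and $0\le\arg\varrho\le\pi/4$ give $|L_+|\ge c(|\varrho|+|\varrho|^{-1})$. Finally, $\Lambda=\Psi+\ell(\gamma)+O(n^{-1/2})$ in $\Pi_r$.

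\section{Liouville-Green analysis}\label{analysis}

Let $K$ be a large constant. Let $\Delta$ be the closed equilateral triangle in the upper half-plane with base $[1,z_+]$, and let
$$\Sigma=\{z:\ |z+1|\le K/N,\ \arg\tau_-\ge\pi/3\}.$$

\begin{prop}\label{key}
Let $z\in\Pi_r$ and $|z\pm1|\ge N^{-3/2}$. Then, at $s=w$,
\begin{align*}
F_+&\simeq He^{\Lambda}\quad(z\notin\Sigma),&\vartheta F_0&\simeq iHe^{-\Lambda}\quad(z\notin\Delta),\\
Y&\simeq\vartheta He^{\Lambda}\quad(z\in\Sigma),&F_-&\simeq iHe^{-\Lambda}\quad(z\in\Delta).
\end{align*}
\end{prop}

The proof takes up Sections \ref{approx}--\ref{norm}. The hypothesis gives $\gamma=O(N^{3/4})$, so $a_\pm\sim N$.

\subsection{Approximation along a path}\label{approx}

Let $P$ be a branch of $\sqrt Q$ along a path, and let $\xi$ be a primitive of $P$. Since $2N\gamma Q'=(Q-a_+^2)(Q-a_-^2)$, the function
$$
\mathcal T(P)=\frac1{96N\gamma}\Big(9P-\frac{6(N^2+\gamma^2)}P+\frac{5(N^2-\gamma^2)^2}{P^3}\Big)
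$$
satisfies $d\mathcal T=\psi\,d\xi$, where $\psi=(4QQ''-5Q'^2)/(32Q^3)$.

\begin{lem}\label{LG}
Suppose that on an oriented path, which may start at infinity, and for one choice of sign,
\begin{gather}
\pm\Re(P\,ds)\ge c\,|P\,ds|,\label{H1}\\
N|\gamma|(1+|\coth s|)\le C|Q|,\qquad|P\sinh s|\ge c\sqrt N,\qquad\int\frac{|ds|}{|P\sinh^2s|}\le\frac C{\sqrt N}.\label{H2}
\end{gather}
Let $P_*$ be the initial value of $P$. Then \eqref{ode} has a solution $y$, asymptotic to $P^{-1/2}e^{\pm\xi}$ at the initial point, such that along the path
\begin{equation}\label{LGf}
y\simeq P^{-1/2}e^{\pm(\xi+\mathcal T(P)-\mathcal T(P_*))},\qquad\frac{y'}y+\frac{Q'}{4Q}\simeq\pm P .
\end{equation}
\end{lem}

\begin{proof}
Take the upper sign; for the lower one replace $P$ by $-P$. By \eqref{H2}, $Q'/Q=O(|\sinh s|^{-1})$ and $Q''/Q=O(|\sinh s|^{-2})$. Hence $\psi=O(1/N)$ and $\int|\psi\,d\xi|=O(N^{-1/2})$. The substitution $y=P^{-1/2}e^\xi g$ gives $g_{\xi\xi}+2g_\xi=2\psi g$, which holds if
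$$
g(\xi)=1+\int^\xi\big(1-e^{2(\sigma-\xi)}\big)\psi(\sigma)g(\sigma)\,d\sigma ,
$$
the integral being taken from the initial point. By \eqref{H1}, $|e^{2(\sigma-\xi)}|\le1$ and $\int^\xi|e^{2(\sigma-\xi)}d\sigma|\le C$. Iteration gives a solution $g=1+O(N^{-1/2})$. Inserting this on the right gives $g=1+\int^\xi\psi\,d\sigma+O(1/N)$. Finally $g_\xi=2\int^\xi e^{2(\sigma-\xi)}\psi g\,d\sigma=O(1/N)$.
\end{proof}

If the path comes from $\Re s=\mp\infty$ with $P_*=a_\pm$, then $y$ decays there while $Y$ grows. So $y$ is a multiple of $F$ or of $F_0$, respectively.

All our paths end at $s=w$, where
$$
Q(w)=P_0^2,\qquad P_0=N\frac{\sinh v}{\sinh w},\qquad0\le\arg P_0\le\frac\pi2 .
$$
The inequality holds because $2\arg P_0$ is the total angle subtended at $z$ by $[-1,z_-]$ and $[1,z_+]$. We have $N^2/P_0^2=(1+1/\tau_+)(1+1/\tau_-)$ and $\gamma^2/P_0^2=1/(\tau_+\tau_-)$. Substitution gives
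\begin{equation}\label{Tvalues}
\mathcal T(P_0)=T,\qquad\mathcal T(a_\pm)=\frac1{12}\Big(\frac1\gamma\pm\frac1N\mp\frac1{a_\pm}\Big)=\frac1{12\gamma}+O(1/N).
\end{equation}

\subsection{The paths}\label{paths}

\emph{The case $|z\pm1|>K/N$.} Here $m=\min(1,|\sinh w|)\ge\sqrt{K/N}$. Go from $w$ to the left, at the angle $\pi/4$ with the horizontal, until the line $\Im s=\pi/2$ is reached, and follow this line to $-\infty$. Do the same to the right. At distance $\sigma$ from $w$ on the slanted parts, $|\sinh s|\ge c(m+\sigma)$. On the line, $|\sinh s|=\cosh\Re s$. Thus $N|\gamma|(1+|\coth s|)\le CN^2/K$ and $|P/N-1|\le C/K$, with $C$ independent of $K$. For large $K$ the two paths, oriented towards $w$, satisfy \eqref{H1} and \eqref{H2}. They serve for $F_+$ and $F_0$, and $P(w)=P_0$ on both.

\medskip
\emph{The case $|z\mp1|\le K/N$.} Put $x=1+\tau_\pm$, so that $\Im x>0$ and $|x-1|\ge r/2$. Write $w=s_0+\omega$, where $s_0=0$ near $z=1$ and $s_0=\pi i$ near $z=-1$. Then $\omega\to0$, $N\omega^2\sim\pm2bx$ and $\gamma\omega\sim\pm b$. Up to $o(1)$, the arguments of $\omega$ and $\omega P_0$ are $\frac12\arg x$ and $\frac12\arg(x-1)$ near $z=1$, and are smaller by $\pi/2$ near $z=-1$. We use the rays
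$$s=s_0+\omega t,\qquad t=1+\sigma d,\qquad\sigma\ge0,$$
with the following unit directions $d$. The last two columns hold up to $o(1)$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|c|c}
&\text{position of }z&\text{solution}&\arg d&\arg(\omega d)&\arg(\omega dP_0)\\\hline
1&\text{near }1&F_+&\frac{3\pi}4&[\frac{3\pi}4,\frac{5\pi}4]&[\frac{3\pi}4,\frac{5\pi}4]\\
2&\text{near }1,\ z\notin\Delta&F_0&-\frac\pi4&[-\frac\pi4,\frac\pi4]&[-\frac\pi4,\frac\pi4]\\
3&z\in\Delta&F_-&-\frac{3\pi}4&[-\frac{3\pi}4,-\frac{7\pi}{12}]&[-\frac{5\pi}{12},-\frac\pi4]\\
4&\text{near }{-1}&F_0&\frac\pi4&[-\frac\pi4,\frac\pi4]&[-\frac\pi4,\frac\pi4]\\
5&\text{near }{-1},\ z\notin\Sigma&F_+&-\frac\pi4&[-\frac{3\pi}4,-\frac{7\pi}{12}]&[-\frac{3\pi}4,-\frac{7\pi}{12}]
\end{array}
$$
Rays 2 and 4 stay in $\Re s>0$. Rays 1, 3 and 5 cross the imaginary axis just above $0$, just below $0$ and just below $\pi i$, as the listed solutions require. No ray is close to vertical, so $|\sinh s|\ge c|\omega t|$ and $\coth s=1/(\omega t)+O(1)$. Since $\gamma=o(N)$,
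\begin{equation}\label{model}
\omega^2Q=\pm2Nb\,\big\{x-1/t+o(|x|+1/|t|)\big\}.
\end{equation}

The point $1/t$ runs along a circular arc from $1$ to $0$ that meets the chord $[0,1]$ at the angle $|\arg d|$. In rows 1 and 4 the arc lies below the real axis. Let $\Delta'$ be the image of $\Delta$ in the $x$-plane, the equilateral triangle on $[0,1]$. The arc lies inside $\Delta'$ in rows 2 and 5, and above the axis but outside $\Delta'$ in row 3. In each row, therefore, the arc meets the closure of the range of $x$ at most at $0$, and there at a positive angle. Hence
\begin{equation}\label{nondeg}
|x-1/t|\ge c\,(|x|+1/|t|).
\end{equation}
This gives the first inequality in \eqref{H2}, and $|\omega P|\ge c\sqrt{N/|t|}$. The other two follow, since $|t|\ge1/\sqrt2$ and $\int|t|^{-3/2}|dt|\le C$.

For \eqref{H1} it suffices that $(\omega d)^2Q$ keep an angle $\pi/6-o(1)$ from the negative axis. By \eqref{model} and \eqref{nondeg} we may check this for $\pm d^2(x-1/t)$.
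\begin{itemize}
\item In rows 1 and 4 this is $-i(x-1/t)$, which has positive real part.
\item In rows 2 and 3 it is $i(p-q)$, where $p\in\Delta'$ and $q$ is in the closure of the rest of the upper half-plane. For such points $\arg(p-q)\notin(\pi/3,2\pi/3)$.
\item In row 5 it is $i\{(x-1)+(1-1/t)\}$, and both summands have argument in $[-\pi/4,\pi/3]$.
\end{itemize}
So Lemma \ref{LG} applies to each ray, oriented towards $w$. Along a ray, $\omega dP$ stays in a sector of opening $5\pi/6+o(1)$ about a real half-axis, and $P\to a_\pm$ at infinity. Hence $|\arg P|\le5\pi/6+o(1)$, and $\Re(\omega dP)$ has the sign of $\Re(\omega d)$. The table now shows that $P(w)=P_0$, except in row 3, where $P(w)=-P_0$.

\medskip
\emph{The solution $Y$ for $z\in\Sigma$.} Use the segment $s=\pi i+\omega t$, $0<t\le1$. Here $1/t-x=(1/t-1)+(1-x)$ and $\arg(1-x)\in[-2\pi/3,0]$. So \eqref{model} and \eqref{nondeg} hold, and $\arg(\omega^2Q)\in[-2\pi/3,0]$ up to $o(1)$. Since $Y(\pi i)=0$,
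$$\overline Y\,Y_t=\int_0^t\big(|Y_t|^2+\omega^2Q|Y|^2\big)\,dt .$$
Thus $Y\ne0$, and $Y_t/Y$ lies in the same sector. On $\frac12\le t\le1$ take the branch with $P(w)=P_0$, for which $\arg(\omega P)\in[-\pi/3,0]$ up to $o(1)$. Lemma \ref{LG}, applied in both directions, gives solutions $y_\pm\sim P^{-1/2}e^{\pm\xi}$ with $y_\pm'/y_\pm\sim\pm P$. Write $Y=c_+y_++c_-y_-$. The ratio
$$\frac{c_-y_-}{c_+y_+}=-\frac{Y'/Y-y_+'/y_+}{Y'/Y-y_-'/y_-}$$
is bounded at $t=\frac12$, because the angle between $Y_t/Y$ and $\omega P$ is at most $2\pi/3+o(1)$. At $t=1$ it is therefore $O(e^{-c\sqrt N})$. So $Y'/Y+Q'/(4Q)\simeq P_0$ at $s=w$.

\subsection{Normalization}\label{norm}

On the paths for $F_+$ and $F_0$ we take
$$
\xi=Ns-\gamma\ln(-2iN\sinh s)+a_-\ln\frac{P+a_-}{2N}-a_+\ln\frac{P+a_+}{2N}.
$$
The first logarithm is continued from its real values on $\Im s=\pi/2$. The other two are principal, which is possible since $|\arg P|\le5\pi/6+o(1)$. The last two terms have derivative $-(P-a_+)(P-a_-)/(2N)=P-N+\gamma\coth s$, so indeed $\xi'=P$. As $\Re s\to\mp\infty$,
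$$e^{\pm\xi}\sim e^{\pm a_\pm s}e^{-\pi i\gamma/2}N^{\mp\gamma}(a_\pm/N)^{-a_\pm},$$
and by Stirling's formula
$$N!/(1\pm\gamma)_N\simeq\Gamma(1\pm\gamma)e^{\pm\gamma}N^{\mp\gamma}(a_\pm/N)^{-a_\pm-1/2}.$$
So \eqref{jost}, \eqref{LGf} and \eqref{Tvalues} show that $F_+(w)$ and $F_0(w)$ are, up to factors $1+O(1/n)$,
\begin{equation}\label{two}
\Gamma(1\pm\gamma)\,e^{\pi i\gamma/2}(N/P_0)^{1/2}\exp\Big\{\pm\Big(\xi(w)+\gamma+T-\frac1{12\gamma}\Big)\Big\}.
\end{equation}
From $b=N(\cosh w-\cosh v)$ we get
\begin{equation}\label{Pa}
\frac{P_0+a_\pm}{2N}=e^{\pm(w-v)/2}\,\frac{-i\sinh\frac{v+w}2}{-i\sinh w}.
\end{equation}
The left side, the numerator and the denominator have positive real parts, and $v-w=o(1)$. We may thus take principal logarithms factor by factor, which gives $\xi(w)=\Psi-\gamma\ln\gamma-\pi i\gamma/2$. With the upper sign, \eqref{two} is therefore $He^\Lambda$. The product of the two expressions \eqref{two} is
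$$\frac{\pi\gamma e^{\pi i\gamma}}{\sin\pi\gamma}\,\frac N{P_0}=\frac{iH^2}\vartheta .$$
This proves the first line of Proposition \ref{key}.

For the second line, insert the logarithmic derivatives from Section \ref{paths} into the Wronskians \eqref{conn}. The terms $Q'/(4Q)$ cancel. Hence $F_-F_+$ in $\Delta$, and $F_0Y$ in $\Sigma$, are both $\simeq4\pi iN\gamma/(2P_0)=iH^2$. Proposition \ref{key} follows.\qed

\subsection{A formula valid in all of $\Pi_r$}

\begin{lem}\label{outer}
For $z\in\Pi_r$,
\begin{equation}\label{twoterm}
4\pi ib\,e^{-V}p_n(z)=\vartheta He^{\Lambda}\big(1+O(1/n)\big)-iHe^{-\Lambda}\big(1+O(1/n)\big),
\end{equation}
where $\vartheta$ is replaced by $1$ in $\Delta$, and the second term is omitted in $\Sigma$. In $(A_r\setminus\Sigma)\cup(B_r\cap\Sigma)$ we have $e^{-2\Lambda}/\vartheta=O(e^{-c\sqrt n})$.
\end{lem}

\begin{proof}
For $|z\pm1|\ge N^{-3/2}$, \eqref{twoterm} follows from \eqref{Yp}, \eqref{conn} and Proposition \ref{key}.

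In $|z-1|\le N^{-3/2}$ we have $\eta(\gamma)=O(1/n)$, and $\vartheta\simeq1$ off $\Delta$. Lemma \ref{PsiLemma}(a),(b) and Cauchy's estimate give $\Re\Psi=O(1)$ there. The function $4\pi ibe^{-V}p_n-H(e^{\Psi+T}-ie^{-\Psi-T})$ is analytic in this disc, imaginary on its real diameter, and $O(|H(1)|/n)$ on its upper semicircle. By reflection and the maximum principle the same bound holds inside.

In $|z+1|\le N^{-3/2}$, \eqref{refl} gives $\vartheta e^{\eta(\gamma)}=e^{-\eta(-\gamma)}\simeq1$. The function $4\pi ib\,p_n/(He^{\Psi+V+T})$ is analytic in the disc, real on the diameter, and $\simeq1$ on the upper semicircle. So it is $\simeq1$ inside, and \eqref{twoterm} is proved.

For the last assertion it suffices to show that $e^{-2\ell(\gamma)}/\vartheta=O(\sqrt n)$ and $\Re\Psi\ge c\sqrt n$. The modulus $|\vartheta|$ is comparable to $\min(1,\dist(\gamma,\mathbb Z))$, and for $\Re\gamma\ge0$ the modulus $|e^{2\ell(\gamma)}|$ is comparable to $1+1/|\gamma|$. In the set considered, $z$ is at least $cn^{-1/2}$ away from the nodes. As $dz/d\gamma$ is bounded for $\Re\gamma\ge\frac12$, $\gamma$ is at least $cn^{-1/2}$ away from the positive integers. This gives the first bound for $\Re\gamma\ge0$. For $\Re\gamma\le0$ use $e^{-2\ell(\gamma)}/\vartheta=\vartheta e^{2\ell(-\gamma)}=O(1)$.

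If $|z+1|\le K/N$, then $\theta=\arg\tau_-$ lies in $[c,\pi/2+o(1)]$, and $\arg\xi_0(\tau_-)\in[-\theta,0]$. Lemma \ref{PsiLemma}(c) gives $\Re\Psi\ge c\sqrt N$.

In the rest of $A_r$ we have $|z\pm1|>K/N$, so $Z=N|z^2-1|\ge K$. The definition of $A_r$ gives $\dist(z,[-1,1])\ge cN^{-1/2}|\sinh w|$. On the other hand, this distance is at most $|\cosh w-\cosh(i\Im w)|\le|\sinh w|\Re w$. So $\Re w\ge cN^{-1/2}$. Also $N(v-w)=O(\gamma)$, and $|E|$ is comparable to $1/Z$ by \eqref{Pa} and $|P_0/N-1|\le C/K$. Since $|\gamma|=b\sqrt{N/Z}$,
$$\Re\Psi\ge\sqrt N\,\big(c-CZ^{-1/2}\ln Z\big),$$
with $c$ and $C$ independent of $K$ for large $K$. We fix $K$ so that the bracket exceeds $c/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The regions $A_r$, $B_r$, $C_r$ and $E_r$}

We substitute \eqref{dict} into \eqref{twoterm}. The regions $A_r$ and $E_r$ do not meet $\Delta$, and
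$$\frac{\vartheta He^\Lambda}{4\pi ib}\simeq\frac1{2\sqrt{b\pi}}\,L_+D\sin(\pi\gamma)\,e^{-n\phi_\beta}.$$
In $A_r$ the second term of \eqref{twoterm} is absent or negligible, which gives (i). In $E_r$ we have $D\simeq1$, and the second term is $O(n^{1/4}|e^{-\Omega}|)$. This gives (v).

For (ii) and (iii) we use the following identity, in which $U=i\Theta+\pi i/4$:
\begin{equation}\label{trig}
\frac{L_+e^U-iL_-e^{-U}}{2i}=\big(1+f_s(\tau_\beta)\big)\varrho e^{-\pi i/4}\cos\Theta+\big(1-f_s(\tau_\alpha)\big)\varrho^{-1}e^{\pi i/4}\sin\Theta .
\end{equation}
The errors in \eqref{dict} and \eqref{twoterm} add $O(n^{-1})(|\varrho|+|\varrho|^{-1})(|\cos\Theta|+|\sin\Theta|)$ to this. By \eqref{basic}, that is $O(n^{-1/2})(|\varrho\cos\Theta|+|\varrho^{-1}\sin\Theta|)$, as the theorem requires.

In $B_r$, both terms of \eqref{twoterm} may be kept throughout, by the last part of Lemma \ref{outer}. Factor out $\vartheta^{1/2}$ and take $U=\Omega+\frac12\ln\vartheta$. By \eqref{refl} and \eqref{Omega},
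$$U=-n\phi_\alpha+\pi i(n+\tfrac12)-\tfrac12\ln\phi_0+\ln D .$$
So $\Theta=\Theta_B+\pi n$, which gives (ii).

In $C_r\setminus\Delta$ we have $\arg(z-1)\ge c$ and $z-1=O(n^{-1/2})$. So $\Im\gamma\le-cn^{1/4}$, and $\vartheta$ may be replaced by $1$ in all of $C_r$. Take $U=\Omega$. Since $\ln D$ and $f_s(\tau_\alpha)$ are $O(1/n)$ and $V=b+O(n^{-1/2})$, we obtain (iii).

\subsection{The discs at $\alpha$ and $\beta$}

We treat the two discs $|\tau|\le r$ together, with the following notation.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c}
&\tau&\varsigma&\rho&\zeta&k&\sqrt{\pi b}\;u&\sqrt{\pi b}\;u^*\\\hline
\text{at }\beta&\tau_\beta&1&\varrho&-n\phi_\beta&1&e^{-\pi i\gamma}F_+(w)&e^{\pi i\gamma}F_-(w)\\
\text{at }\alpha&\tau_\alpha&-1&\varrho^{-1}&n\phi_\alpha&\frac1{6b}-2&(-1)^NF_0(w)&(-1)^NF_+(w)
\end{array}
$$
The functions $w$ and $\gamma$ continue analytically to the whole disc. On the real diameter they are real at $\beta$ and imaginary at $\alpha$. By the symmetries noted after \eqref{jost}, $u$ and $u^*$ are analytic in the disc and complex conjugate on the diameter.

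Consider the upper semicircle $|\tau|=r$. At $\beta$ we have $\Omega=\zeta+\pi i\gamma+O(1/n)$. At $\alpha$ we have $\vartheta\simeq1$ and, up to $O(1/n)$,
$$\kappa=\tfrac{\pi i}2-\tfrac12\big(1-\tfrac1{6b}\big)\sinh w,\qquad\ln D=\big(1-\tfrac1{6b}\big)\big(\tfrac12\sinh w+\rho^2\big).$$
So there $\Omega=-\zeta+\pi i(n+\frac12)+(1-\frac1{6b})\rho^2+O(1/n)$. By \eqref{conn}, $\sqrt{\pi b}\,(u^*-u)$ equals $e^{\pi i\gamma}\vartheta F_0(w)$ at $\beta$ and $(-1)^NY(w)/\vartheta$ at $\alpha$.

Let $I$ be the part of the semicircle that lies in $\Delta$ (at $\beta$), or outside $\Sigma$ (at $\alpha$). Put $\tilde u=u^*$ on $I$, and $\tilde u=u^*-u$ on the rest. Proposition \ref{key} and \eqref{dict} give
\begin{equation}\label{circle}
\rho u\simeq e^\zeta(1+\epsilon),\qquad\rho\tilde u\simeq\varsigma i\,e^{-\zeta}(1-\epsilon),\qquad\epsilon=\rho^2\big(k+f_s(\tau)\big)=O(n^{-1/2}).
\end{equation}

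Next we examine the Airy variable $X=(\frac32\zeta)^{2/3}$. The quotient $\zeta/(\varsigma\tau)^{3/2}$ is real on the diameter and is $O(|\tau|^{-1/2})$ at the center. By reflection it is analytic in the disc. On the semicircle it is given by \eqref{OS} and Lemma \ref{PsiLemma}(c), and the maximum principle yields
\begin{equation}\label{zeta}
\zeta\simeq\sqrt n\,(\varsigma\tau)^{3/2}\xi_0(\tau),\qquad|\tau|\le r .
\end{equation}
Also $\rho^4\simeq\varsigma b\tau/(2n)$. Hence $X$ and $X^{1/4}/\rho$ are analytic in the disc and real on the diameter, the latter has no zeros, and
\begin{equation}\label{f}
\frac5{72\zeta\rho^2}\simeq f_s(\tau)+f_r(\tau).
\end{equation}
On the upper semicircle $0\le\arg(1+\tau t)\le\frac12\arg\tau$ for $0\le t\le1$, so $\arg\xi_0\in[-\frac12\arg\tau,0]$. Up to $o(1)$, \eqref{zeta} then shows that $\varsigma\arg X$ lies in $[4\pi/9,\pi]$ on $I$, and in $[0,\pi-c]$ on the rest.

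Put $\mathcal A=\sqrt\pi(\Bi-\varsigma i\Ai)$ and $\mathcal A^*=\sqrt\pi(\Bi+\varsigma i\Ai)$, and form $\tilde{\mathcal A}$ from them as $\tilde u$ was formed from $u$ and $u^*$. Recall from \cite[\S\S9.2, 9.7]{DLMF} that $\Bi(X)\pm i\Ai(X)=2e^{\pm\pi i/6}\Ai(Xe^{\pm2\pi i/3})$, and that for large $X$ with $|\arg X|\le\pi-c$,
$$
\Ai(X)=\frac{e^{-\zeta}}{2\sqrt\pi X^{1/4}}\Big(1-\frac5{72\zeta}+O(\zeta^{-2})\Big),\qquad\Ai'(X)=-\frac{X^{1/4}e^{-\zeta}}{2\sqrt\pi}\big(1+O(\zeta^{-1})\big).
$$
On the upper semicircle, therefore,
\begin{equation}\label{airy}
\begin{aligned}
X^{1/4}\mathcal A&\simeq e^\zeta\Big(1+\frac5{72\zeta}\Big),&X^{-1/4}\mathcal A'&=e^\zeta\big(1+O(n^{-1/2})\big),\\
X^{1/4}\tilde{\mathcal A}&\simeq\varsigma i\,e^{-\zeta}\Big(1-\frac5{72\zeta}\Big),\quad&X^{-1/4}\tilde{\mathcal A}'&=-\varsigma i\,e^{-\zeta}\big(1+O(n^{-1/2})\big).
\end{aligned}
\end{equation}

Define $g_1$ and $g_2$ by
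\begin{equation}\label{g}
u=g_1X^{1/4}\rho^{-1}\mathcal A(X)+g_2X^{-1/4}\rho\,\mathcal A'(X)
\end{equation}
and the same equation for $u^*$ and $\mathcal A^*$. The determinant $W(\mathcal A,\mathcal A^*)$ is a nonzero constant. So $g_1$ and $g_2$ are analytic in the disc, and they are real on the diameter. By linearity \eqref{g} also holds for $\tilde u$ and $\tilde{\mathcal A}$. On the upper semicircle, \eqref{circle} and \eqref{airy} turn the equations for $u$ and $\tilde u$ into
$$
g_1\Big(1\pm\frac5{72\zeta}+O(n^{-1})\Big)\pm\rho^2g_2\big(1+O(n^{-1/2})\big)=1\pm\epsilon+O(n^{-1}).
$$
Solving them and using \eqref{f}, we find
\begin{equation}\label{g12}
g_1=1+O(n^{-1}),\qquad g_2=k-f_r(\tau)+O(n^{-1/2}).
\end{equation}
By reflection and the maximum principle, \eqref{g12} holds in the whole disc.

At $\beta$, \eqref{conn} gives $Y(w)=\sqrt{\pi b}\,(e^{\pi i\gamma}u-e^{-\pi i\gamma}u^*)$. By \eqref{Yp} and \eqref{g},
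$$p_n(z)=\frac{e^V}{2\sqrt b}\big\{g_1X^{1/4}\varrho^{-1}A_1+g_2X^{-1/4}\varrho A_2\big\}.$$
Since $V=b+O(1/n)$, this is (iv). At $\alpha$, $Y(w)=(-1)^N\sqrt{\pi b}\,\vartheta(u^*-u)$, so
$$p_n(z)=\frac{(-1)^n\vartheta e^V}{2\sqrt b}\big\{g_1X^{1/4}\varrho\,\Ai(X)+g_2X^{-1/4}\varrho^{-1}\Ai'(X)\big\}.$$
Since $\vartheta\simeq1$ and $V=b\pi/\sqrt{2(z+1)}-b+O(n^{-1/2})$, this is (vi). The proof is complete.\qed

\section{Consistency checks and comparison with known results}\label{checks}

Formula \eqref{twoterm} contains no MRS numbers and no Cauchy integrals, so it is easily tested.

\subsection{The leading coefficient}

As $z\to\infty$ we have $\vartheta\sim2\pi ib/z$, $V\to0$ and $He^\Lambda\sim(2z)^N$. So \eqref{twoterm} gives the leading coefficient $2^n(1+O(1/n))$. Its exact value, by \eqref{rec}, is $2^n$.

\subsection{The value at the accumulation point}

At $z=1$, \eqref{rec} is the Laguerre recurrence, and $p_n(1)=L_n^{(1)}(2b)$. From \eqref{Psi},
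$$\Psi(1)=Nv-b\coth\frac v2=2i\sqrt{2bn}+O(n^{-1/2}).$$
Thus \eqref{twoterm} becomes
$$p_n(1)=\frac{e^b\,n^{1/4}}{\sqrt\pi\,(2b)^{3/4}}\Big\{\cos\Big(2\sqrt{2bn}-\frac{3\pi}4\Big)+O(n^{-1/2})\Big\},$$
in agreement with Fej\'er's formula \cite[Theorem 8.22.1]{S}.

\begin{thebibliography}{99}

\bibitem{BW} R. Bo and R. Wong, Asymptotic behavior of the Pollaczek polynomials and their zeros, {\it Stud. Appl. Math.} {\bf 96} (1996), 307--338.

\bibitem{B} W. G. C. Boyd, Asymptotic expansions for the coefficient functions that arise in turning-point problems, {\it Proc. Roy. Soc. London Ser. A} {\bf 410} (1987), 35--60.

\bibitem{CI} J. A. Charris and M. E. H. Ismail, On sieved orthogonal polynomials V: Sieved Pollaczek polynomials, {\it SIAM J. Math. Anal.} {\bf 18} (1987), 1177--1218.

\bibitem{D} T. M. Dunster, Uniform asymptotic expansions for Charlier polynomials, {\it J. Approx. Theory} {\bf 112} (2001), 93--133.

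\bibitem{DGS} T. M. Dunster, A. Gil and J. Segura, Computation of asymptotic expansions of turning point problems via Cauchy's integral formula: Bessel functions, {\it Constr. Approx.} {\bf 46} (2017), 645--675; arXiv:1607.08269.

\bibitem{HW} X.-M. Huang and R. Wong, Uniform asymptotics and zeros of the associated Pollaczek polynomials, {\it Stud. Appl. Math.} {\bf 145} (2020), 625--646.

\bibitem{LW} M.-J. Luo and R. Wong, Asymptotics of the associated Pollaczek polynomials, {\it Proc. Amer. Math. Soc.} {\bf 147} (2019), 2583--2597.

\bibitem{M} N. I. Muskhelishvili, {\it Singular Integral Equations}, Noordhoff, Groningen, 1953.

\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov.

\bibitem{O} F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{S} G. Szeg\H o, {\it Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

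\bibitem{WZ} H.-Y. Wang and Y.-Q. Zhao, Uniform asymptotics and zeros of a system of orthogonal polynomials defined via a difference equation, {\it J. Math. Anal. Appl.} {\bf 369} (2010), 453--472.

\bibitem{WLXZ} X.-B. Wu, Y. Lin, S.-X. Xu and Y.-Q. Zhao, Weights with both absolutely continuous and discrete components: Asymptotics via the Riemann-Hilbert approach, arXiv:1412.8580.

\bibitem{ZZ} J.-R. Zhou and Y.-Q. Zhao, Uniform asymptotics of the Pollaczek polynomials via the Riemann-Hilbert approach, {\it Proc. R. Soc. A} {\bf 464} (2008), 2091--2112.

\end{thebibliography}

\end{document}
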